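\documentclass{amsart}
\usepackage{amssymb, amsthm}

\def\ol{\overline}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\disk{\mathbb D}
\def\Cc{\widehat{\C}}
\def\H{\mathbb{H}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\id{\operatorname{id}}
\def\tilde{\widetilde}
\def\sm{\setminus}
\def\phi{\varphi}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Virtual Roots and Newton's Method for Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the immediate basin of a root of an entire function $f$ for the Newton map $N_f$, and let $\tilde V$ be a region between two non-homotopic invariant rays that join the root to $\infty$ within $U$. R\"uckert and Schleicher proved that $\tilde V$ contains another immediate basin or a virtual immediate basin, provided that all fibers of $N_f$ in $\tilde V$ are finite. Bergweiler showed that this is false without the proviso.

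We show, without any finiteness or growth assumption, that $\tilde V$ contains a root of $f$ or a \emph{virtual root}, that is, a direct singularity of $f^{-1}$ over $0$. Moreover, the conclusion of R\"uckert and Schleicher can fail only if $\tilde V$ contains continuum many virtual roots, none of which is logarithmic.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Newton's method for an entire function $f$ is the iteration of the meromorphic map $N_f=\id-f/f'$. Each root of $f$ is an attracting fixed point, and one would like to know how the immediate basins of these fixed points are arranged in the plane. For polynomials, every immediate basin reaches $\infty$ through finitely many channels, which Hubbard, Schleicher and Sutherland \cite{HSS} used to locate all roots. Mayer and Schleicher \cite{MS} proved that immediate basins are simply connected and unbounded for every entire function. They also introduced \emph{virtual immediate basins}, in which the iteration converges to $\infty$ as if there were a root there.

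R\"uckert and Schleicher \cite[Theorem 5.1]{RS} considered a region $\tilde V$ between two invariant curves in different accesses to $\infty$ of an immediate basin. Assuming that \emph{every point of $\Cc$ has only finitely many $N_f$-preimages in $\tilde V$}, they found an immediate basin or a virtual immediate basin in $\tilde V$. Under the same assumption, Buff and R\"uckert \cite[Corollary 6.2]{BR} deduced that $f$ has a zero or the asymptotic value $0$ in $\tilde V$. The assumption was expected in \cite{RS} to be superfluous, but Bergweiler \cite{B1} constructed an example in which $\tilde V$ contains no basin of either kind. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK2} later developed a general theory of accesses for basins of infinite degree. We know of no published theorem that says what $\tilde V$ must contain when the finiteness assumption fails.

In this paper, we answer this question for all entire functions. We call a direct singularity of $f^{-1}$ over $0$ a \emph{virtual root}. Our main result (Theorem \ref{Thm_Main}) is that \emph{$\tilde V$ always contains a root or a virtual root}. In particular, the statement of Buff and R\"uckert holds unconditionally. Furthermore, \emph{$\tilde V$ contains an immediate basin or a virtual immediate basin, unless it contains continuum many virtual roots and none of them is logarithmic}. Bergweiler's example shows that this exceptional case occurs. It cannot occur if $f$ has only countably many virtual roots, for instance if the singular values of $f$ do not accumulate at $0$. For these functions, however fast they grow, the expectation of \cite{RS} is correct, and a failure of the finiteness assumption even forces infinitely many basins in $\tilde V$ (Corollary \ref{Cor_Countable}).

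The curves that we allow (Definition \ref{Def_Ray}) are more general than those of \cite{RS}. We leave open whether the theorem extends to accesses that are invariant in the weak sense of \cite{BFJK2} but contain no such curve.

The difficulty is that invariant curves may spiral, so that $|f|$ need not increase along them (compare \cite{BDL}). Regions in which $f$ is small might therefore leave $\tilde V$ across its boundary. We show that one half of the Schwarz reflection principle survives, up to an error that is bounded in the hyperbolic metric. This forces certain regions in which $f$ is large to extend to $\infty$ within $\tilde V$, and these regions trap virtual roots between them.

The paper is organized as follows. Section \ref{Sec_Basins} contains the definitions and some facts about virtual roots. In Section \ref{Sec_Admissible}, we associate subharmonic functions to a Newton map and treat the case of moderate growth. In Section \ref{Sec_Max}, we prove the maximum principle on which our argument rests and apply it to the case of fast growth. The main result is stated and proved in Section \ref{Sec_Main}.

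\section{Basins and Virtual Roots}
\label{Sec_Basins}

\subsection{Immediate Basins}
Throughout, $f$ is an entire function whose Newton map $N=N_f$ is not constant. The finite fixed points of $N$ are exactly the roots of $f$. The \emph{immediate basin} of a root is the Fatou component that contains it; it is simply connected \cite[Theorem 2.7]{MS}. A \emph{virtual immediate basin} is an invariant Fatou component in which the iterates of $N$ converge to $\infty$. This agrees with the definition in \cite{MS,RS,BR}, because all Fatou components of Newton maps are simply connected \cite{BFJK1}; see \cite[Remark 1]{B2}.

\begin{definition}[Invariant Ray]
\label{Def_Ray}
Let $U$ be the immediate basin of a root $\xi$. An \emph{invariant ray} is a curve $\Gamma:[0,\infty)\to U$ with $\Gamma(0)=\xi$ and $N(\Gamma)\subset\Gamma$ that is injective on some interval $[t_0,\infty)$, and for which $\Gamma(t)$ and $N(\Gamma(t))$ tend to $\infty$ as $t\to\infty$. Two rays lie in the same \emph{access} if they are homotopic in $U$ with fixed endpoints.
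\end{definition}

\begin{remark}
The curves that represent invariant accesses in \cite[Section 3]{RS} are invariant rays. They belong to boundary fixed points near which the self-map of $\disk$ induced by $N|_U$ is holomorphic. By \cite{PC} and \cite[Theorem A]{BFJK2}, every boundary fixed point with finite angular derivative yields an invariant ray as well. We do not use this, and we impose no condition on the angular derivative.
\end{remark}

We use the following notation. Closures and boundaries are taken in $\C$, and $B_r(z)$ is the open disk of radius $r$ around $z$. Points of the upper half-plane $\H$ are written $w=x+iy$, and $\H_R=\{w\in\H:|w|>R\}$. The distance $d$ and all Lipschitz conditions on $\H$ refer to the hyperbolic metric $|dw|/y$. For real $t$, we set $t^{\pm}=\max\{\pm t,0\}$. The letter $C$ denotes positive constants that may change from line to line. For standard facts on conformal maps and harmonic measure, see \cite{Pom,GM}.

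\subsection{Virtual Roots}

\begin{definition}[Virtual Root]
A \emph{tract} is a component of a set $\{|f|<\eps\}$ that contains no root of $f$. A \emph{virtual root} is a direct singularity of $f^{-1}$ over $0$, that is, a nested choice of components $W_\eps$ of $\{|f|<\eps\}$, $\eps>0$, that are tracts for small $\eps$. It is \emph{contained in} a set if $W_\eps$ is contained in that set for small $\eps$. It is \emph{logarithmic} if $f:W_\eps\to B_\eps(0)\sm\{0\}$ is a universal covering for small $\eps$.
\end{definition}

A set that contains a virtual root also contains a curve to $\infty$ along which $f$ tends to $0$.

\begin{theorem}[Logarithmic Virtual Roots]
\label{Thm_BR}
\emph{\cite[Theorem 4.1]{BR}.} If $(W_\eps)$ is a logarithmic virtual root, then for small $\eps$, the set $W_\eps$ is a forward invariant subset of a virtual immediate basin, and every orbit in this basin enters $W_\eps$. \qed
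\end{theorem}

In particular, different logarithmic virtual roots belong to different virtual immediate basins. The following classical argument will be needed twice.

\begin{lemma}[Counting Ends]
\label{Lem_Ends}
Let $T\subsetneq\C$ be a simply connected domain whose boundary is a locally finite union of analytic arcs. Let $P$ be holomorphic near $\ol T$ and non-constant, with $\Im P>0$ in $T$ and $\Im P=0$ on $\partial T\sm A$ for some compact set $A$. Then there is $\nu(T)\in\{0,1,\dots,\infty\}$ with the following properties.
\begin{enumerate}
\item For each integer $m\le\nu(T)$ and all large $M$, the set $\{w\in T:\Im P(w)>M\}$ has at least $m$ components.
\item If $\nu(T)<\infty$, then $P$ takes every value only finitely often in $T$.
\item If $A=\emptyset$, then $\nu(T)\geq1$. If moreover $\nu(T)=1$, then $P:T\to\H$ is a conformal isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
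A continuum cannot fail to be locally connected at just one point. Hence a Riemann map $\phi:\disk\to T$ extends to a continuous map $\ol\disk\to\Cc$. The set $E=\phi^{-1}(\infty)$ is closed and has length zero. Let $E_0\subset E$ consist of the points near which $\Im P\circ\phi$ is unbounded, and let $\nu(T)$ be the number of these points. Finitely many points of $E_0$ can be separated by crosscuts with endpoints outside $E$. Since $\Im P\circ\phi$ is bounded on such crosscuts, (1) follows.

Near a point of $E\sm E_0$, the function $\Im P\circ\phi$ is bounded and has boundary values $0$ almost everywhere, so $P\circ\phi$ extends holomorphically by reflection. At an isolated point of $E_0$, the Herglotz representation shows that the reflected function has a simple pole. If $\nu(T)<\infty$, then $P\circ\phi$ is thus meromorphic near $E$, which implies (2). If also $A=\emptyset$, then $P\circ\phi$ is a rational map of degree $\nu(T)$ that sends $\partial\disk$ into $\R\cup\{\infty\}$. This implies (3).
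\end{proof}

The next statement is due to Bergweiler and Eremenko; see \cite[Theorem 5]{BE}. We include the short proof.

\begin{proposition}[Virtual Roots in a Tract]
\label{Prop_BE}
Every tract contains a logarithmic virtual root or continuum many virtual roots.
\end{proposition}
\begin{proof}
A tract $W$ of level $\eps$ is simply connected by the maximum principle, so Lemma \ref{Lem_Ends} applies with $P=i\log(\eps/f)$ and $A=\emptyset$. If $\nu(W)=1$, then $W$ defines a logarithmic virtual root. Otherwise, $W$ contains two disjoint tracts of arbitrarily small level. If there is no logarithmic virtual root in $W$, this splitting can be repeated forever. Each branch of the resulting binary tree defines a different virtual root.
\end{proof}

\section{Admissible Domains}
\label{Sec_Admissible}

\subsection{A One-Sided Reflection Principle}

\begin{definition}[Admissible Domain]
A simply connected domain $G\subsetneq\C$ is \emph{admissible} if
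\begin{itemize}
\item there is a Riemann map $\psi:\H\to G$ that extends to a continuous map $\ol\H\to\C$ with $\psi(w)\to\infty$ as $w\to\infty$;
\item $N(\partial G)\cap G=\emptyset$;
\item $f$ has only finitely many roots in $\ol G$.
\end{itemize}
\end{definition}

In this section and the next, we fix such $G$ and $\psi$, and a number $R_0\geq1$ such that $f\circ\psi$ has no zeros with $|w|\geq R_0$. We set
\[
u=\log|f\circ\psi|\,,\qquad L=u_x-iu_y=\frac{\psi'}{\psi-N\circ\psi}\,.
\]
On the open set $K=\{w\in\H:N(\psi(w))\in G\}$, we have the induced map $g=\psi^{-1}\circ N\circ\psi:K\to\H$.

\begin{lemma}[Change of Coordinates]
\label{Lem_Koebe}
Away from the zeros of $f\circ\psi$,
\[
\left|L(w)-\frac1{w-g(w)}\right|\le\frac{10}{y}\quad\text{on }K\,,\qquad |L(w)|\le\frac4y\quad\text{on }\H\sm K\,.
\]
\end{lemma}
\begin{proof}
The second estimate is Koebe's $1/4$-theorem. For the first, fix $w$. The function
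\[
w'\mapsto\frac{\psi'(w)}{\psi(w)-\psi(w')}-\frac1{w-w'}
\]
is holomorphic in $\H$. By Koebe's theorem, its modulus is at most $8/y+2/y$ outside $B_{y/2}(w)$. The maximum principle extends this bound to all of $\H$.
\end{proof}

Let $Q\not\equiv0$ be a real polynomial of degree at most two that is non-negative on $\R$. Define
\begin{equation}
\label{Eq_H}
H_Q(w,w')=\frac{Q(w)}{w-w'}-\frac{Q'(w)}2=\frac{Q(w')}{w-w'}+\frac{Q'(w')}2\,.
\end{equation}
This function is continuous for $(w,w')\in\C\times\Cc$ with $w\neq w'$. We set $p_Q(w)=(\Im H_Q(w,g(w)))^+$ on $K$, and $p_Q=0$ on $\C\sm K$. For $Q=1$, this imitates the function $(\Im f'/f)^+$ that is used in the study of real entire functions; see for instance \cite{BEL}.

\begin{lemma}[Subharmonicity]
\label{Lem_Sub}
The function $p_Q$ is continuous and subharmonic in the complement in $\C$ of the zeros of $f\circ\psi$.
\end{lemma}
\begin{proof}
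By \eqref{Eq_H}, we have $\Im H_Q(w,t)\le0$ whenever $w\in\ol\H$, $t\in\R\cup\{\infty\}$ and $t\neq w$. Let $w_n\in K$ converge to a point $w_*\notin K$ with $f(\psi(w_*))\neq0$. Then $N(\psi(w_*))\notin G$; for real $w_*$, this is admissibility. Hence each limit point $t$ of $g(w_n)$ lies in $\R\cup\{\infty\}$. Also $t\neq w_*$, because $\psi(w_*)$ is not a fixed point. It follows that $p_Q(w_n)\to0$, so $p_Q$ is continuous. The sub-mean value property is clear on $K$ and trivial where $p_Q=0$.
\end{proof}

\begin{proposition}[One-Sided Reflection]
\label{Prop_Reflection}
There is a constant $C_0$ with the following property. For every $Q(w)=(\alpha w+\beta)^2\not\equiv0$ with $\alpha,\beta\in\R$, there is a continuous subharmonic function $s\geq0$ on $\C$ that vanishes outside $\H$ and satisfies
\[
\left|s-(\Im (QL))^+\right|\le C_0\,|Q|/y\qquad\text{on }\H_{2R_0}\,.
\]
\end{proposition}
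\begin{proof}
Since $|Q'|\le2|Q|/y$, Lemma \ref{Lem_Koebe} gives $|p_Q-(\Im (QL))^+|\le11|Q|/y$. It remains to remove the singularities at the zeros of $f\circ\psi$. There are no such zeros on the closed semicircle $|w|=R_0$, so $|w-g(w)|$ is bounded away from $0$ on its intersection with $K$. Hence $p_Q\le C_1(\alpha^2+\beta^2)$ on the semicircle, with $C_1$ independent of $Q$. Let
\[
\omega(w)=\frac2\pi\arg\frac{w-R_0}{w+R_0}\,,\qquad s=\left(p_Q-C_1(\alpha^2+\beta^2)\,\omega\right)^+\quad\text{on }\H_{R_0}\,,
\]
and $s=0$ elsewhere. Since $\omega=1$ on the semicircle, $s$ is continuous and subharmonic. On $\H_{2R_0}$, we have $\omega\le Cy/|w|^2$, as well as $|\alpha w+\beta|\geq|\alpha|y$ and $|\alpha w+\beta|\geq|\beta|y/|w|$. Thus $(\alpha^2+\beta^2)\,\omega\le C|Q|/y$, which proves the claim.
\end{proof}

\subsection{Moderate Growth}

\begin{proposition}[Moderate Growth Implies Finite Fibers]
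\label{Prop_Moderate}
Suppose that for some $\kappa>0$, we have $|L(w)|\le(|w|^2/y)^\kappa$ for all $w\in\H$ of large modulus. Then every point of $G$ has only finitely many $N$-preimages in $G$.
\end{proposition}
\begin{proof}
Fix $a\in\H$, and let $Q(w)=(w-a)(w-\ol a)$ and $p=p_Q$. By Lemma \ref{Lem_Koebe}, $p$ satisfies the same kind of bound as $L$, after increasing $\kappa$.

We first remove $y$ from this bound, by an argument of Domar \cite{Domar}. Let $r=|w_0|$ be large and $\Lambda=p(w_0)>0$. Within $B_1(w_0)$, the set $\{p>\Lambda/2\}$ lies in the strip $0<y<\eta:=4r^2(2/\Lambda)^{1/\kappa}$. This strip covers less than a tenth of the area of $B_{10\eta}(w_0)$. If $10\eta<1$, the sub-mean value inequality therefore yields a point in this disk where $p\geq5\Lambda$. Repeating the argument with $5\Lambda,25\Lambda,\dots$, we obtain a sequence along which $p\to\infty$, with steps of length at most $10\eta\,5^{-j/\kappa}$. If these lengths had sum less than $1$, the sequence would stay in $B_1(w_0)$, contradicting the continuity of $p$. Hence $\eta$ is bounded below, that is, $p(w_0)\le Cr^{2\kappa}$.

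Choose $R>\max\{R_0,|a|\}$. For large $M$, the restriction of $(p-M)^+$ to $\H_R$, extended by $0$, is a subharmonic function of finite order in $\C$. By the subharmonic Denjoy--Carleman--Ahlfors theorem \cite[Chapter 8]{Hayman}, the number of components of $\{w\in\H_R:p>M\}$ is then bounded independently of $M$.

Let $b=\Im a/2$ and $\Omega=\{w\in\H_R:p(w)>b\}$. We claim that the components of $\Omega$ are simply connected. Let $J\subset\Omega$ be a Jordan curve; its interior lies in $\H_R$. For $w\in J$, the set of $w'$ with $\Im H_Q(w,w')>0$ is a round disk that contains $a$ and $g(w)$, and avoids $w$ and $\R\cup\{\infty\}$. Moving $g(w)$ to $a$ along a segment, we see that $\psi-N\circ\psi$ and $\psi-\psi(a)$ are homotopic as maps $J\to\C\sm\{0\}$. The second map has winding number $0$. The first has no zeros inside $J$, so it has no poles there either. Thus $N\circ\psi$ is holomorphic inside $J$ and maps $J$ into the simply connected domain $G$. Consequently, the interior of $J$ lies in $K$, and by the minimum principle it lies in $\Omega$. This proves the claim.

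Now Lemma \ref{Lem_Ends} applies to each component $T$ of $\Omega$, with $P(w)=H_Q(w,g(w))-ib$ and $A=\partial T\cap\partial B_R(0)$. By part (1), $\sum_T\nu(T)<\infty$. Since $\ol\Omega\subset K$, the boundary of $\Omega$ is locally finite, so only finitely many components have $A\neq\emptyset$. The others satisfy $\nu(T)\geq1$. Hence $\Omega$ has finitely many components, and $P$ takes the value $ib$ only finitely often in $\Omega$. But \eqref{Eq_H} shows that every $w\in\H_R$ with $g(w)=a$ satisfies $H_Q(w,g(w))=2ib$, so that $w\in\Omega$ and $P(w)=ib$. The remaining preimages of $\psi(a)$ in $G$ lie in a bounded set and are finite in number as well.
\end{proof}

\section{A Maximum Principle}
\label{Sec_Max}

If $u$ extended harmonically across $\R$ as an even function, then no component of $\{u>M\}$ could be bounded. We now show that Proposition \ref{Prop_Reflection} is enough to prove this for all components on which $u$ is high and steep.

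\subsection{Two Lemmas}
The first lemma adapts Makarov's dyadic martingale for Bloch functions \cite{Makarov} to subharmonic functions. For a compact interval $I\subset\R$, let $w_I$ be the point at height $|I|$ above the midpoint of $I$.

\begin{lemma}[Good Vertical]
\label{Lem_Vertical}
Let $v$ be subharmonic and $1$-Lipschitz on $\H$. Then every compact interval $I$ contains a point $x$ such that $v(x+iy)\geq v(w_I)-10$ for $0<y\le|I|$.
\end{lemma}
\begin{proof}
We may assume that $v$ is smooth, by mollifying $v(w+i\eps)$ at scale $\eps$ and letting $\eps\to0$. For $J=[a,b]$, define $m(J)$ by
\[
|J|\,m(J)=\int_a^b(v-yv_y)(x+i|J|)\,dx+\int_0^{|J|}y\,\big(v_x(a+iy)-v_x(b+iy)\big)\,dy\,.
\]
Since $y|\nabla v|\le1$, we have $|m(J)-v(w_J)|\le4$. If $J'$ and $J''$ are the halves of $J$, then
\[
|J'|\,m(J')+|J''|\,m(J'')-|J|\,m(J)=\int_{|J|/2}^{|J|}\int_a^b y\,\Delta v\,dx\,dy\geq0\,.
\]
Hence we can bisect $I$ repeatedly without decreasing $m$. Let $x$ be the common point of the resulting intervals $J$. Each $x+iy$ with $0<y\le|I|$ is within distance $2$ of some $w_J$, and the claim follows.
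\end{proof}

By an \emph{arch of size $r$}, we mean the union of the left, top and right sides of a rectangle $[x^-,x^+]\times[0,r]$ with $r\le\pm x^\pm\le2r$, without the two real endpoints.

\begin{lemma}[Estimate under an Arch]
\label{Lem_Arch}
Let $s\geq0$ be continuous and subharmonic on $\C$ with $s=0$ on $\R$, and let $\gamma$ be an arch of size $r$. Then, with an absolute constant $C$,
\[
s(w)\le\frac{C\,\Im w}{r^3}\int_\gamma s(\zeta)\,\Im\zeta\,|d\zeta|\qquad\text{for }w\in\H,\ |w|\le r/2\,.
\]
\end{lemma}
\begin{proof}
We may take $r=1$. The Green function of the rectangle with pole at $w$ is dominated by that of $\H$, so it is $O(\Im w)$ within distance $1/4$ of $\gamma$. It extends by odd reflection across the four sides. Therefore its first and second derivatives on $\gamma$ are $O(\Im w)$. Its horizontal derivative vanishes on $\R$, so its normal derivative at $\zeta\in\gamma$ is $O(\Im w\,\Im\zeta)$. Now majorize $s$ by its Poisson integral.
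\end{proof}

\subsection{Unbounded Components}

\begin{theorem}[Maximum Principle]
\label{Thm_Max}
There is a constant $A_0$ with the following property. Let $M\geq\max\{u(w):w\in\ol\H,\,|w|\le2R_0\}$, and let $Y$ be a component of $\{w\in\H:u(w)>M\}$. If $Y$ contains a point at which $u\geq M+A_0$ and $y|L|\geq A_0$, then $Y$ is unbounded.
\end{theorem}
\begin{proof}
Suppose that for each $k\in\N$, the claim fails with $A_0=k^2$, for some $M_k$ and some bounded $Y_k$. We have $Y_k\subset\H_{2R_0}$, and $Y_k$ is simply connected by the minimum principle.

Since $u$ is uniformly continuous on bounded subsets of $\H_{R_0}$, we have $y|L|\to0$ as $y\to0$ in $Y_k$. Hence among the points of $Y_k$ with $y|L|\geq k$, there is a point $a_k$ at which $u$ is maximal. Let $b_k$ maximize $u$ on $Y_k\cap\{a_k+it:t\geq0\}$. We change coordinates by a real affine automorphism of $\H$ so that $b_k=i$ and $a_k=i\eta_k$ with $0<\eta_k\le1$. In the new coordinate, put
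\[
u_k=\frac{u-u(b_k)}k\,,\qquad L_k=(u_k)_x-i(u_k)_y\,,\qquad D_k=\frac{u(b_k)-M_k}{k}\geq k\,.
\]
Then the following statements hold.
\begin{itemize}
\item[(i)] $u_k$ is harmonic in $Y_k$, and $u_k=-D_k$ on $\partial Y_k\cap\H$.
\item[(ii)] $y|L_k|\le1$ at all points of $Y_k$ with $u_k>0$, while $\eta_k|L_k(i\eta_k)|\geq1$.
\item[(iii)] $u_k(i)=0$, and $u_k(iy)\le0$ whenever $y\geq1$ and $iy\in Y_k$.
\item[(iv)] For each $Q=(\alpha w+\beta)^2$ with real $\alpha,\beta$, there is a continuous subharmonic function $s\geq0$ on $\C$ that vanishes on $\R$ and satisfies
\[
\left|s-(\Im (QL_k))^+\right|\le\frac{C_0|Q|}{ky}\qquad\text{on }Y_k\,.
\]
\end{itemize}
Here (iv) is Proposition \ref{Prop_Reflection}. Indeed, $QL$ and $|Q|/y$ are invariant under our change of coordinates if $Q$ is transformed as a vector field.

\smallskip\noindent\emph{Step 1: a gradient bound.} By (ii), the function that equals $u_k^+$ on $Y_k$ and $0$ on $\H\sm Y_k$ is $1$-Lipschitz. In particular,
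\begin{equation}
\label{Eq_Upper}
u_k(w)\le d(w,i)\le\log\frac{|w+i|^2}{y}\qquad\text{on }Y_k\,.
\end{equation}
We claim that there is an absolute constant $c\in(0,1)$ such that for large $k$,
\begin{equation}
\label{Eq_Gradient}
y|L_k|\le8\,(1+u_k^-)\qquad\text{at all points of $Y_k$ with }u_k>-cD_k\,.
\end{equation}
It suffices to consider $w\in Y_k$ with $u_k(w)\le0$. Then $u_k<1$ on $Y_k\cap B_{y/2}(w)$. If $B_{y/4}(w)\subset Y_k$, then Harnack's inequality for $1-u_k$ gives the estimate. Otherwise, since $Y_k$ is simply connected, its complement meets every circle around $w$ with radius between $y/4$ and $y/2$. By Beurling's projection theorem, the harmonic measure of $\partial Y_k$ at $w$ in $Y_k\cap B_{y/2}(w)$ is then at least an absolute constant $2c$. Hence $u_k(w)\le1-2cD_k\le-cD_k$ for large $k$. This proves \eqref{Eq_Gradient}.

\smallskip\noindent\emph{Step 2: a limit function, and arches in $Y_k$.} Let $\chi(t)=t$ for $t\geq0$ and $\chi(t)=-\log(1-t)$ for $t\le0$. This function is convex and increasing, with $\chi'(t)=1/(1+t^-)$. Put $v_k=\chi(\max\{u_k,-cD_k\})$ on $Y_k$, and $v_k=\chi(-cD_k)$ on $\H\sm Y_k$. Then $v_k$ is subharmonic in $\H$, and it is $8$-Lipschitz by \eqref{Eq_Gradient}.

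Since $v_k(i)=0$ and $\chi(-cD_k)\to-\infty$, every compact subset of $\H$ lies in $Y_k$ for large $k$, and the $u_k$ are uniformly bounded on it. After passing to a subsequence, $u_k$ converges locally uniformly to a harmonic function $u_\infty$ on $\H$. By \eqref{Eq_Upper}, the function $1+2\log|w+i|-u_\infty$ is positive and harmonic in $\{y>1/2\}$. Harnack's inequality therefore gives
\[
u_\infty(x+ir)\geq-Cr\qquad\text{for }r\geq2,\ |x|\le2r\,.
\]
Here and in the rest of the proof, $C$ is independent of $r$ and $k$.

Fix $r\geq2$, and apply Lemma \ref{Lem_Vertical} to $v_k/8$ and the intervals $[-2r,-r]$ and $[r,2r]$. For large $k$, we obtain an arch $\gamma_{k,r}$ of size $r$ on which $v_k\geq-\log(Cr)>\chi(-cD_k)$. On this arch, $1+u_k^-\le Cr$. By \eqref{Eq_Gradient},
\begin{equation}
\label{Eq_Arch}
\gamma_{k,r}\subset Y_k\qquad\text{and}\qquad y|L_k|\le Cr\quad\text{on }\gamma_{k,r}\,.
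\end{equation}

\smallskip\noindent\emph{Step 3: the limit is constant.} Let $s$ be the function in (iv) for $Q=1$. By \eqref{Eq_Arch}, we have $ys\le Cr$ on $\gamma_{k,r}$. For fixed $w\in\H$ and $r\geq2|w|+2$, Lemma \ref{Lem_Arch} yields $s(w)\le Cy/r$. Thus, for large $k$,
\[
-(u_k)_y(w)=\Im L_k(w)\le\frac{Cy}{r}+\frac{C_0}{ky}\,.
\]
Letting first $k\to\infty$ and then $r\to\infty$, we find that $(u_\infty)_y\geq0$ on $\H$. By (iii), this harmonic function vanishes at $i$, so it vanishes identically. Hence $u_\infty$ is a multiple of $x$, and \eqref{Eq_Upper} forces $u_\infty\equiv0$.

\smallskip\noindent\emph{Step 4: the contradiction.} Choose $\alpha_k,\beta_k\in\R$ such that $Q_k=(\alpha_kw+\beta_k)^2$ satisfies $|Q_k(i\eta_k)|=\eta_k^2$, and such that $Q_kL_k$ is a positive multiple of $i$ at the point $i\eta_k$. Then $|\alpha_k|,|\beta_k|\le1$. Let $s_k$ be the corresponding function in (iv). By (ii),
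\[
s_k(i\eta_k)\geq(1-C_0/k)\,\eta_k\,.
\]
On the other hand, $ys_k\le C\,(y|L_k|+1/k)$ on $\gamma_{k,2}$. The right hand side is uniformly bounded by \eqref{Eq_Arch}. By Step 3, it tends to $0$ uniformly on the part of $\gamma_{k,2}$ above any fixed positive height. Hence $\int_{\gamma_{k,2}}ys_k\,|dw|\to0$. Lemma \ref{Lem_Arch} now gives $s_k(i\eta_k)/\eta_k\to0$, a contradiction.
\end{proof}

\subsection{Fast Growth}
We need a simple form of the Wiman--Valiron method in the disk, in the spirit of Macintyre \cite{Macintyre}.

\begin{lemma}[Exponential Model]
\label{Lem_WV}
Let $h$ be holomorphic in $\disk$, and suppose that there is no $\kappa$ with $h(\zeta)=O((1-|\zeta|)^{-\kappa})$. Then there are $\zeta_n\in\disk\sm\{0\}$ and positive numbers $a_n\to\infty$ and $A_n\to\infty$ such that $h(\zeta_ne^{\tau/a_n})/A_n\to e^\tau$ locally uniformly for $\tau\in\C$.
\end{lemma}
\begin{proof}
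The function $\Phi(t)=\log\max_{|\zeta|=e^t}|h(\zeta)|$ is convex and increasing for $t<0$. Let $a(t)$ be its right derivative. By assumption, $|t|a(t)$ is unbounded as $t\to0$. Given $n$, choose $t_0\in(-1,0)$ with $\Phi(t_0)>n$ and $|t_0|a(t_0)>4n(n+1)$. Define $t_{j+1}=t_j+2n/a(t_j)$, and stop at the first $j$ with $a(t_{j+1})\le(1+1/n)a(t_j)$. A geometric series shows that all these points lie below $t_0/2$, where $a$ is bounded. So the process does stop.

Let $a_n=a(t_j)$, let $t$ be the midpoint of $[t_j,t_{j+1}]$, and let $\zeta_n$ be a point of maximum modulus of $h$ on $|\zeta|=e^t$. For $|\Re\tau|\le n$,
\[
\log\left|\frac{h(\zeta_ne^{\tau/a_n})}{h(\zeta_n)\,e^{\tau}}\right|\le\Phi\Big(t+\frac{\Re\tau}{a_n}\Big)-\Phi(t)-\Re\tau\le\frac{|\Re\tau|}n\,.
\]
The quotient on the left equals $1$ at $\tau=0$, so it converges to $1$ locally uniformly. Finally, set $A_n=|h(\zeta_n)|$ and rotate $\zeta_n$ by the angle $-\arg h(\zeta_n)/a_n$.
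\end{proof}

\begin{theorem}[Infinite Fibers Produce Tracts]
\label{Thm_Tracts}
Let $G$ be admissible, and suppose that some point of $G$ has infinitely many $N$-preimages in $G$. Then $G$ contains arbitrarily many pairwise disjoint tracts.
\end{theorem}
\begin{proof}
Let $h$ be a branch of $\log (f\circ\psi)$ on $\H_{R_0}$, so that $\Re h=u$ and $h'=L$. Let $\theta:\disk\to\H_{R_0}$ be conformal. Using the map $w\mapsto w+R_0^2/w$, we see that for $w=\theta(\zeta)\in\H_{2R_0}$, we have $1/(1-|\zeta|)\le C|w|^2/y$ and $|d\zeta/dw|\le C$. If $h\circ\theta$ were $O((1-|\zeta|)^{-\kappa})$ for some $\kappa$, then Cauchy's estimate would give the hypothesis of Proposition \ref{Prop_Moderate}, whose conclusion is false here. So Lemma \ref{Lem_WV} applies to $h\circ\theta$.

Fix $m\in\N$. For arbitrarily large $A$, we obtain a univalent map $\sigma:B_{10m}(0)\to\H_{R_0}$ such that $h\circ\sigma/A-\exp$ and its derivative have modulus less than $1/10$. Consider the points
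\[
w_j^+=\sigma(1+2\pi ij)\quad(0\le j\le m)\,,\qquad w_j^-=\sigma((2j-1)\pi i)\quad(1\le j\le m)\,.
\]
At $w_j^+$, we have $u>5A/2$. We also have $y|L|\geq A$ there, because $|\sigma'|\le2y$ by the Schwarz lemma. If $A$ is large, Theorem \ref{Thm_Max} shows that each $w_j^+$ lies in an unbounded component of $\{w\in\H:u>2A\}$. These components are disjoint from the connected set
\[
\Sigma=\R\cup\{w\in\H:|w|\le R_0\}\,.
\]

Let $Z=\{w\in\ol\H:u(w)<-A/2\}$. This set contains all $w_j^-$. We claim that for $j<l$, no path in $Z\cup\Sigma$ joins $w_j^-$ to $w_l^-$. Suppose that there is such a path. Close it up to a loop with the $\sigma$-image of the segment from $(2j-1)\pi i$ to $(2l-1)\pi i$, on which $u<2A$. The loop avoids the unbounded components found above, so it has winding number $0$ around both $w_0^+$ and $w_j^+$.

Now join $w_0^+$ to $w_j^+$ by the $\sigma$-image of the polygon with vertices $1$, $-1$, $-1+2\pi ij$ and $1+2\pi ij$. On this curve, $u>-(1/e+1/10)A>-A/2$, so the curve avoids $Z\cup\Sigma$. It crosses the closing arc exactly once, and transversally. Hence the two winding numbers differ by one. This contradiction proves the claim.

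The components $Z_j\ni w_j^-$ of $Z$ are thus distinct, and at most one of them meets $\Sigma$. For each of the others, $\psi(Z_j)$ is an open connected subset of $G$ without roots of $f$. It is relatively closed in $\{|f|<e^{-A/2}\}$, because $\psi:\ol\H\to\C$ is proper. So it is a tract, and we have found $m-1$ disjoint tracts in $G$.
\end{proof}

\section{Between Invariant Rays of an Immediate Basin}
\label{Sec_Main}

Let $f$ be any entire function, $\xi$ a root of $f$, and $U$ its immediate basin. Let $\Gamma_1$ and $\Gamma_2$ be invariant rays in different accesses of $U$. Let $\tilde V$ be an unbounded component of $\C\sm(\Gamma_1\cup\Gamma_2)$, and put $V=\tilde V\sm U$.

\begin{theorem}[Main Theorem]
\label{Thm_Main}
In this situation, the following statements hold.
\begin{enumerate}
\item $\tilde V$ contains a root or a virtual root of $f$.
\item $V$ contains an immediate basin or a virtual immediate basin of $N_f$, or else $\tilde V$ contains continuum many virtual roots, none of which is logarithmic.
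\item If some point of $\Cc$ has infinitely many $N_f$-preimages in $\tilde V$, then $V$ contains infinitely many immediate basins, or $V$ contains infinitely many virtual immediate basins, or $\tilde V$ contains continuum many virtual roots.
\end{enumerate}
\end{theorem}

\begin{corollary}[Countably Many Virtual Roots]
\label{Cor_Countable}
Suppose that $\tilde V$ contains at most countably many virtual roots. This holds in particular if the singular values of $f$ do not accumulate at $0$. Then $V$ contains an immediate basin or a virtual immediate basin. It contains infinitely many such basins if some point has infinitely many $N_f$-preimages in $\tilde V$.
\end{corollary}
\begin{proof}[Proof of Corollary \ref{Cor_Countable}]
If $B_\eps(0)\sm\{0\}$ contains no singular value, then $f$ maps each tract of level $\eps$ onto this punctured disk as a universal covering. Each of these countably many tracts therefore contains exactly one virtual root. The rest follows from parts (2) and (3) of the theorem.
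\end{proof}

\begin{remark}
The last alternative in (2) cannot be removed. In the example of \cite[Theorem 2]{B1}, the function has a single root at $0$ and its Newton map has no virtual immediate basin. The two real half-axes are invariant rays in different accesses. Theorem \ref{Thm_Main} shows that each of the two half-planes contains continuum many virtual roots.
\end{remark}

To prove the theorem, we first modify $\tilde V$ near $\xi$. Let $B\subset U$ be a small closed round disk around $\xi$ with $N(B)\subset B$, and let $X=\Gamma_1\cup\Gamma_2\cup B$. Then $N(X)\subset X\subset U$. The preimages of $\Gamma_1$ and $\Gamma_2$ under a Riemann map of $U$ land at different points, so a tail of each ray is disjoint from the other ray. Therefore $X\cup\{\infty\}$ is a locally connected continuum that coincides near $\infty$ with a Jordan arc through $\infty$.

The set $\C\sm X$ has two unbounded components, one on each side of this arc. Neither is contained in $U$, since otherwise the rays would be homotopic. All bounded components of $\C\sm X$ lie in $U$, because $U$ is simply connected. Let $G$ be the unbounded component that is contained in $\tilde V$. Then $\tilde V\sm G$ is a bounded subset of $U$, and $V=G\sm U$.

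By Carath\'eodory's theorem, there is a Riemann map $\psi:\H\to G$ that extends continuously to $\ol\H$, tends to $\infty$ at $\infty$, and maps half-lines $[x_0,\infty)$ and $(-\infty,-x_0]$ homeomorphically onto tails of the two rays, say of $\Gamma_1$ and $\Gamma_2$ respectively. We have $N(\partial G)\cap G=\emptyset$, and $\partial G$ contains no root or pole. Thus $G$ is admissible whenever it contains only finitely many roots. We keep the notation of Section \ref{Sec_Admissible}.

The next proposition corresponds to the analysis in \cite[Section 5]{RS}. We give a different proof that covers all invariant rays.

\begin{proposition}[Germ at $\infty$]
\label{Prop_Germ}
Suppose that every point of $G$ has only finitely many $N$-preimages in $G$. Then $K\supset\H_R$ for some $R$, and $g$ extends to a univalent map near $\infty$ that is real on $\R$. It satisfies $g(w)=\lambda w+O(1)$ with $0<\lambda\le1$, and $|g(x)|<|x|$ for all real $x$ of large modulus.
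\end{proposition}
\begin{proof}
The number of preimages in $G$ of a point of $G$, counted with multiplicity, is finite and lower semicontinuous. By Baire's theorem it is bounded on some disk, where it attains its maximum at a point $a$. Points close to $a$ then have no preimages in $G$ near $\infty$. Hence $1/(N\circ\psi-a)$ is bounded near $\infty$ in $\H$. It tends to $0$ along $\R$, so Lindel\"of's theorem gives
\begin{equation}
\label{Eq_Infinity}
N(\psi(w))\to\infty\qquad\text{as }w\to\infty\text{ in }\ol\H\,.
\end{equation}

Together with $N(\partial G)\cap G=\emptyset$, this shows that $g:K\to\H$ is proper, of some finite degree $n$. The preimage of a compact round disk without critical values on its boundary is bounded by at most $n$ Jordan curves. By the Riemann--Hurwitz formula, it contains at most $2n$ critical points. So $g$ has finitely many critical values, and for large $R$, its inverse has $n$ univalent branches on $\H_R$ with disjoint images. The cluster set of such a branch at a real boundary point or at $\infty$ is connected and lies in the union of $\{\infty\}$ and a fiber of $N\circ\psi$. This union is totally disconnected, so the branches extend continuously to these points.

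For large $x>0$, define $g(x)\geq x_0$ by $\psi(g(x))=N(\psi(x))$. This function is continuous, tends to $\infty$ and has no fixed points. Since all orbits on $\Gamma_1$ converge to $\xi$, we have $g(x)<x$. There are arbitrarily large $x$ with $N'(\psi(x))\neq0$ near which $g$ is increasing. At such a point, $N$ preserves the orientations of the plane and of $\Gamma_1$, so it preserves the side of $\Gamma_1$ on which $G$ lies. Thus some inverse branch sends $g(x)$ to $x$. Let $\phi_+$ be a branch that does so for arbitrarily large $x$. Then $\phi_+(\infty)=\infty$.

We claim that $\phi_+(t)$ is real for all large $t>0$. Otherwise, there are arcs $\phi_+([t_1,t_2])$ arbitrarily close to $\infty$ that meet $\R$ only in their endpoints. These endpoints are positive, because $N(\Gamma_2)\subset\Gamma_2$. Together with a real segment, such an arc bounds a Jordan domain $D\subset\H$ close to $\infty$, and $N\circ\psi$ maps $\partial D$ into a Jordan arc in $\Gamma_1$. By the open mapping principle, $N(\psi(D))$ contains the complement of this arc, and hence all of $G$. This contradicts \eqref{Eq_Infinity} and proves the claim.

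It follows that $\phi_+(t)>t$ for large $t$. After increasing $R$, we can extend $\phi_+$ by reflection to a map from $\{|w|>R\}\sm(-\infty,0]$ to $\C\sm(-\infty,0]$. Harnack's inequality for $\Re\sqrt{\phi_+}$ gives $t<\phi_+(t)\le C|\phi_+(it)|$ for large $t$. By the Julia--Wolff lemma, $\phi_+(w)/w$ has a finite non-negative angular limit at $\infty$ in $\H$, and we have just seen that this limit is not $0$. By Rouch\'e's theorem, $\phi_+(\H_R)$ contains $it$ for all large $t$.

The same argument along $\Gamma_2$ yields a branch $\phi_-$ with $\phi_-(t)<t$ for large negative $t$, whose image also contains $it$ for all large $t$. Different branches have disjoint images, so $\phi_+=\phi_-$. By reflection, this branch extends to a univalent map near $\infty$. Its inverse is the required extension of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
Since $\partial G\subset U$, every Fatou component other than $U$ that meets $G$ is contained in $V$. If $G$ contains infinitely many roots, all three claims follow. So we assume that $G$ is admissible.

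Suppose first that some point of $G$ has infinitely many preimages in $G$. By Theorem \ref{Thm_Tracts}, $G$ contains arbitrarily many disjoint tracts. By Proposition \ref{Prop_BE}, it therefore contains infinitely many logarithmic virtual roots or continuum many virtual roots. By Theorem \ref{Thm_BR}, each logarithmic virtual root in $\tilde V$ has its own virtual immediate basin in $V$. This proves (1), (2) and (3) in this case.

In the remaining case, Proposition \ref{Prop_Germ} applies. Then $N$ is injective near $\infty$ in $\tilde V$, so the hypothesis of (3) does not hold. If $G$ contains a root, (1) and (2) are clear. We thus assume that $f$ has no root in $\ol G$.

We claim that $\lambda=1$. Suppose that $\lambda<1$, and take $Q=1$. By Lemma \ref{Lem_Sub}, $p_Q$ is subharmonic in all of $\C$. It tends to $0$ at $\infty$, so it vanishes identically. This means that $\Im g(w)\le\Im w$ on $K$. Near a pole of $N\circ\psi$ in $\H$, the map $g$ would take values with arbitrarily large imaginary part. Hence $N$ has no poles in $\ol G$.

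Let $\Omega=U\cup G$, and let $G_r=\psi(\H\cap B_r(0))$. For large $r$, we have $N(\partial G_r)\subset X\cup G\subset\Omega$. The set $\C\sm\Omega$ is a non-empty union of components of $\C\sm U$, and these are all unbounded. The bounded open set $N(G_r)$ has its boundary in $\Omega$, so it meets none of them. Thus $N(\Omega)\subset\Omega$, and by Montel's theorem the domain $\Omega$ lies in the Fatou set. This gives $G\subset U$, which is false. Hence $\lambda=1$.

We can now write $g(w)=w-bw^{1-k}+O(w^{-k})$ with $b\in\R\sm\{0\}$ and $k\geq1$. Since $|g(x)|<|x|$ at both ends of $\R$, we have $b>0$, and $k$ is even. So $\infty$ is a parabolic fixed point of $g$ with the attracting direction $\arg w=\pi/k$, which lies in $\H$. By the Leau--Fatou flower theorem \cite[\S10]{Milnor}, $\H$ contains a forward invariant domain in which the iterates of $g$ tend to $\infty$. Its $\psi$-image lies in a virtual immediate basin, which proves (2).

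Finally, Lemma \ref{Lem_Koebe} gives $wL(w)=(1+o(1))\,w^k/b$ as $w\to\infty$ along any ray $\arg w=\vartheta\in(0,\pi)$. Since $\Re(wL)=\partial u/\partial\log|w|$, the function $u$ tends to $-\infty$ for $\vartheta=\pi/k$, and to $+\infty$ for $\vartheta=\pi/(4k)$ and $\vartheta=7\pi/(4k)$. On the sector between the last two rays, $u$ is therefore unbounded below, while it is bounded below on the boundary. So the $\psi$-image of this sector contains a tract, and by Proposition \ref{Prop_BE} a virtual root. This proves (1).
\end{proof}

\begin{thebibliography}{BFJK2}

\bibitem[BFJK1]{BFJK1} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{On the connectivity of the Julia sets of meromorphic functions}, Invent. Math. 198 (2014), 591--636.

\bibitem[BFJK2]{BFJK2} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Accesses to infinity from Fatou components}, Trans. Amer. Math. Soc. 369 (2017), 1835--1867.

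\bibitem[B1]{B1} W.~Bergweiler, \emph{Newton's method and Baker domains}, J. Difference Equ. Appl. 16 (2010), 427--432.

\bibitem[B2]{B2} W.~Bergweiler, \emph{An entire function with no fixed points and no invariant Baker domains}, Proc. Amer. Math. Soc. 143 (2015), 197--202.

\bibitem[BDL]{BDL} W.~Bergweiler, D.~Drasin and J.~K.~Langley, \emph{Baker domains for Newton's method}, Ann. Inst. Fourier 57 (2007), 803--814.

\bibitem[BE]{BE} W.~Bergweiler and A.~Eremenko, \emph{Direct singularities and completely invariant domains of entire functions}, Illinois J. Math. 52 (2008), 243--259.

\bibitem[BEL]{BEL} W.~Bergweiler, A.~Eremenko and J.~K.~Langley, \emph{Real entire functions of infinite order and a conjecture of Wiman}, Geom. Funct. Anal. 13 (2003), 975--991.

\bibitem[BR]{BR} X.~Buff and J.~R\"uckert, \emph{Virtual immediate basins of Newton maps and asymptotic values}, Int. Math. Res. Not. 2006, Art. ID 65498.

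\bibitem[Do]{Domar} Y.~Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem[GM]{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem[Ha]{Hayman} W.~K.~Hayman, \emph{Subharmonic Functions, Vol.~2}, Academic Press, 1989.

\bibitem[HSS]{HSS} J.~Hubbard, D.~Schleicher and S.~Sutherland, \emph{How to find all roots of complex polynomials by Newton's method}, Invent. Math. 146 (2001), 1--33.

\bibitem[Mac]{Macintyre} A.~J.~Macintyre, \emph{Wiman's method and the `flat regions' of integral functions}, Quart. J. Math. 9 (1938), 81--88.

\bibitem[Mak]{Makarov} N.~G.~Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990), 1--56.

\bibitem[MS]{MS} S.~Mayer and D.~Schleicher, \emph{Immediate and virtual basins of Newton's method for entire functions}, Ann. Inst. Fourier 56 (2006), 325--336.

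\bibitem[Mi]{Milnor} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[PC]{PC} P.~Poggi-Corradini, \emph{Canonical conjugations at fixed points other than the Denjoy--Wolff point}, Ann. Acad. Sci. Fenn. Math. 25 (2000), 487--499.

\bibitem[Po]{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[RS]{RS} J.~R\"uckert and D.~Schleicher, \emph{On Newton's method for entire functions}, J. London Math. Soc. (2) 75 (2007), 659--676.

\end{thebibliography}
\end{document}
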